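\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ce}{\operatorname{ce}}
\newcommand{\eps}{\varepsilon}

\title{Consecutive even cycle lengths in sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sudakov and Verstra\"ete proved that a graph of average degree $d$ and girth $g$ has cycles of $\Omega_g(d^{\lfloor (g-1)/2\rfloor})$ consecutive even lengths. We obtain a bound which is optimal for every girth, up to a factor $1+o(1)$ in the degree, whether or not the Moore bound is tight. A graph cannot have more even cycle lengths than its fractional cover number $\tau^*$. We show conversely that every graph of large average degree $d$ has cycles of at least $\tau^*(H)$ consecutive even lengths, for some subgraph $H$ of average degree at least $d-d^{1-c}$. Here $c>0$ is an absolute constant, which cannot exceed $1/2$. The result is therefore asymptotically best possible in every class of graphs closed under taking subgraphs. In particular, the least number of consecutive even cycle lengths is $(1+o(1))d^2$ for girth six, and $(1+o(1))d^2/(2t-2)$ for $K_{2,t}$-free graphs.
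\end{abstract}

\section{Introduction}

Write $C(G)$ for the set of cycle lengths of a graph $G$, and $\ce(G)$ for the largest number of consecutive even integers in $C(G)$. Verstra\"ete~\cite{V} showed that $\ce(G)=\Omega(d)$ if $G$ has average degree $d$. Much more is true when $G$ has no short cycles. Erd\H{o}s conjectured that average degree $d$ and girth $g$ force $\Omega_g(d^r)$ different cycle lengths, where throughout the paper
\[ r=\lfloor (g-1)/2\rfloor. \]
The case $g=5$ is due to Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}. Sudakov and Verstra\"ete~\cite{SV} settled the conjecture by proving $\ce(G)=\Omega_g(d^r)$. Their argument gives about $(d/192)^r$ lengths. Its order of magnitude is known to be right only for the few values of $g$ for which graphs of degree $d$, girth at least $g$ and order $O(d^r)$ have been constructed.

Later work has gone in several directions. Liu and Montgomery~\cite{LM} found an interval of even cycle lengths of the form $[\log^8L,L]$, and Liu, Yu and Zeng~\cite{LYZ} improved this to $[O(\log L/\log d),L]$ with $L=\Omega(d)$. Ma~\cite{Ma} proved $\ce(G)=\Omega(g^{10})$ for minimum degree three and large girth. For a single long cycle, Haslegrave, Hu, Kim, Liu, Luan and Wang~\cite{crux} showed that the circumference of $G$ is at least $\eps|H|/16000$ for some subgraph $H$ of average degree at least $(1-\eps)d$. They also found a cycle of length $(1-o(1))d^2$ in graphs of minimum degree $d$ with no $4$-cycle. Christoph, M\"uyesser and Wigderson~\cite{CMW} described graphs of order $n$ and circumference $L$ in terms of vertex covers, up to $o(Ln)$ edges. This is informative when $L=O(d)$.

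Our aim is an asymptotically optimal bound on $\ce(G)$. A {\sl fractional cover} of $H$ is a function $y:V(H)\to[0,\infty)$ with $y_u+y_v\ge1$ for every edge $uv$, and $\tau^*(H)$ is the minimum of $\sum_vy_v$. A cycle of length $2j$ receives total weight at least $j$, so
\begin{equation}\label{trivial}
\ce(H)\le\tau^*(H)\le |H|/2.
\end{equation}
Our main theorem says that this is essentially the only obstruction.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that every graph $G$ of sufficiently large average degree $d$ has a subgraph $H$ of average degree at least $d-d^{1-c}$ with
\[ \ce(G)\ge\tau^*(H). \]
\end{theorem}

A construction in Section 5 shows that a loss of order $\sqrt d$ in the degree is unavoidable.

\subsection{Graphs of given girth}

Let $f(d,g)$, $\tau(d,g)$ and $n(d,g)$ be the minima of $\ce(G)$, $\tau^*(G)$ and $|G|$ over all graphs of average degree at least $d$ and girth at least $g$. Theorem \ref{main} reduces the study of $f$ to that of $\tau$, which measures only how small such a graph can be.

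\begin{corollary}\label{girth}
The following hold when $d$ exceeds an absolute constant.
\begin{itemize}
\item[(i)] For every $g$, we have $\tau(d-d^{1-c},g)\le f(d,g)\le\tau(d,g)$.
\item[(ii)] For fixed $g$, we have $f(d,g)=(1+o(1))\tau(d,g)$ as $d\to\infty$ through a set of integers of density one.
\item[(iii)] For every $g\ge5$, we have $f(d,g)\ge\kappa(1-1/r)(d-2d^{1-c})^r$, where $\kappa=1/2$ for odd $g$ and $\kappa=1$ for even $g$.
\item[(iv)] $f(d,6)=(1+o(1))d^2$.
\end{itemize}
\end{corollary}

For fixed $g$, a graph attaining the Moore bound has at most $(\kappa+o(1))d^r$ even cycle lengths. Thus (iii) replaces the constant $192^{-r}$ by one within a factor $1-1/r$ of the Moore value. When $g$ is very large compared with $d$, the next bound is stronger.

\begin{theorem}\label{largegirth}
There is an absolute constant $d_0$ such that, for all $d\ge d_0$ and $g\ge3$,
\[ f(d,g)\ge g^{-O(1)}\,n(d-d/g,g)\ge g^{-O(1)}(d-1)^r. \]
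\end{theorem}

\subsection{Forbidden subgraphs and minimum degree}

Corollary \ref{girth}(i) follows at once from \eqref{trivial} and Theorem \ref{main}. It therefore holds with the girth condition replaced by any property closed under taking subgraphs. Here is one case where the answer is explicit.

\begin{corollary}\label{k2t}
For fixed $t\ge2$, the minimum of $\ce(G)$ over $K_{2,t}$-free graphs of average degree at least $d$ is $(1+o(1))d^2/(2t-2)$.
\end{corollary}

Very unbalanced complete bipartite graphs show that $\tau^*(H)$ cannot be replaced by $|H|/2$ in Theorem \ref{main}. Under a minimum degree condition it can.

\begin{theorem}\label{mindeg}
Every graph $G$ of sufficiently large minimum degree $d$ has a subgraph $H$ of average degree at least $d-d^{1-c}$ with $\ce(G)\ge|H|/2$.
\end{theorem}

\subsection{Method and notation}

The argument of \cite{SV} repeatedly gives up a constant factor in the degree. We use that argument only to produce small subgraphs in which path lengths can be varied (Section 2). In Section 3 we pass to a subgraph of order $O(\ce(G))$ with almost no loss of density. This uses expanders in the style of Koml\'os and Szemer\'edi~\cite{KS}, the idea from \cite{LM} of chaining together length adjusters, and the use of a tree and a long path to approximate a given length, as in Friedman and Krivelevich~\cite{FK}. In Section 4 we turn a fractional matching into cycles. The plan there, to find paths through random layers and join them through a reserved set, is familiar from work on almost spanning cycles; see for example~\cite{CHS}.

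We write $|G|$, $e(G)$ and $d(G)$ for order, size and average degree, and $\partial X$ for the set of vertices outside $X$ with a neighbor in $X$. An {\sl $AB$-path} meets $A$ exactly in its first vertex and $B$ exactly in its last. A {\sl weighted graph} has edge weights in $[0,1]$, inherited by its subgraphs, and its {\sl density} $\rho$ is its total weight divided by its order. Every graph has an optimal fractional cover with values in $\{0,\frac12,1\}$, see \cite{NT}. Logarithms are natural, and implied constants are absolute unless a parameter is said to be fixed.

\section{Flexible graphs and robust graphs}

\subsection{Paths of many lengths}

For an integer $t\ge1$, call a graph $F$ {\sl $t$-flexible} if it is bipartite and $2$-connected, and any two distinct vertices are joined by paths of lengths $a,a+2,\dots,a+2t$, where $a$ may depend on the pair. Taking the pair to be adjacent shows that $\ce(F)\ge t$. Also $|F|>t$.

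We need two known lemmas. The first is from \cite{BS,V}.

\begin{lemma}\label{chord}
Let $\Theta$ be a cycle with a chord, and let $(A,B)$ be a partition of $V(\Theta)$ into nonempty sets which is not a proper $2$-coloring. Then for each $1\le j<|\Theta|$, some path of length $j$ in $\Theta$ has one end in $A$ and the other in $B$.
\end{lemma}

The second is a form of P\'osa's lemma~\cite{P}; see also \cite{BBDK}.

\begin{lemma}\label{posa}
A graph of minimum degree at least two has a nonempty set $S$ such that $|\partial S|\le2|S|$ and some cycle contains $S\cup\partial S$.
\end{lemma}

\begin{proof}
Take a longest path $v_0\dots v_m$, and let $S$ be the set of last vertices of paths obtained from it by rotations fixing $v_0$. P\'osa's lemma states that each vertex of $\partial S$ is next to a vertex of $S$ on the original path, so $|\partial S|\le2|S|$. Let $v_j$ be the first vertex in $S\cup\partial S$. All pivots lie in $S\cup\partial S$, so all the rotated paths begin with $v_0\dots v_j$. Hence $v_j\in\partial S$. An edge from $v_j$ to $S$ closes a rotated path into a cycle on $\{v_j,\dots,v_m\}$.
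\end{proof}

The next lemma adapts the proof in \cite{SV} to paths with prescribed ends.

\begin{lemma}\label{flex}
Let $D,t\ge1$ be integers. A graph of average degree at least $100D$ has either a $t$-flexible subgraph, or a subgraph of order at most $4t$ and average degree at least $D$. In particular, average degree $400t$ forces a $t$-flexible subgraph.
\end{lemma}

\begin{proof}
Suppose the second outcome fails. Some block $F$ of a maximum bipartite subgraph has $e(F)\ge25D(|F|-1)\ge12D|F|$. We show that $F$ is $t$-flexible.

Fix distinct $x,y\in V(F)$ and a breadth-first search tree of $F$ rooted at $x$, with levels $L_i$. For some $i$, the set $L_i\cup L_{i+1}$ spans at least $6D|L_i\cup L_{i+1}|>0$ edges, and hence a subgraph of minimum degree at least $6D$. Apply Lemma \ref{posa} in this subgraph to get a set $S$ and a cycle $Q$. Then $Q$ has a chord. Since $S\cup\partial S$ spans average degree at least $2D$, we also have $|Q|>4t\ge 2t+2$.

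Let $T$ be the minimal subtree of the search tree containing $Y=V(Q)\cap L_i$, and let $z$ be its top vertex. Then $T$ branches at $z$. Put $Z=V(T\cup Q)$. The tree path from $x$ to $z$ meets $Z$ only in $z$. By $2$-connectivity and the augmenting path form of Menger's theorem, there are two disjoint paths from $\{x,y\}$ to $Z$, meeting $Z$ only in their last vertices, one of which ends at $z$. Let the other end at $v$. It suffices to find suitable $vz$-paths within $Z$.

If $v\notin V(T)$, walk $1,3,\dots,2t+1$ steps along $Q$ and then climb $T$ to $z$. If $v\in V(T)$, let $A$ be the set of vertices of $Y$ which equal $v$ or descend from it. This is a nonempty proper subset of $Y$. Lemma \ref{chord} gives paths of lengths $2,4,\dots,2t+2$ on $V(Q)$ with one end in $A$ and the other outside $A$. By parity the other end is in $Y\setminus A$. Extend each path through $T$ to $v$ at the first end and to $z$ at the second. The two extensions are disjoint and have fixed lengths.
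\end{proof}

\subsection{Bipartite subgraphs of robust graphs}

A graph of order $n$ is {\sl $(\eta,\beta,D)$-robust} if, for any vertex sets $A,B$ of size at least $\eta n$, some $AB$-path survives the deletion of any set of at most $\beta n$ vertices and at most $Dn$ edges. If only $\beta n/2$ vertices and $Dn$ edges are deleted, Menger's theorem leaves more than $\beta n/2$ disjoint $AB$-paths, so one of them has length less than $2/\beta$.

We cannot afford the loss of density involved in passing to a bipartite subgraph. Instead, we make our connections inside one.

\begin{lemma}\label{bip}
Let $0<\beta\le\eta\le1/200$ and $m=\lceil100/(\eta\beta^2)\rceil$. Every $(\eta,\beta,D)$-robust graph $H$ has a spanning bipartite subgraph which is $(20\eta,\beta/(2m),D/m)$-robust.
\end{lemma}

\begin{proof}
Suppose not, and let $n=|H|$. Start with any $2$-coloring of $V(H)$, and repeat the following for $i=1,\dots,m$. In the graph of bichromatic edges, delete at most $\beta n/(2m)$ vertices and $Dn/m$ edges so as to separate two sets of size at least $20\eta n$. Let $A_i$ be the union of the resulting components which meet the first set, and swap the colors on $A_i$. Both $A_i$ and its complement have size at least $19\eta n$.

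Let $H^*$ be obtained from $H$ by making the deletions of all $m$ steps. An edge of $H^*$ leaving $A_i$ is monochromatic just before step $i$ and bichromatic just after it. Other edges keep their status in that step. Hence each edge of $H^*$ leaves at most one $A_i$. For any signs $\sigma_i=\pm1$, the function $\phi=\sum_i\sigma_i1_{A_i}$ therefore changes by at most one along each edge of $H^*$.

The $\lceil\eta n\rceil$ vertices of $H$ with the lowest values of $\phi$ are joined to the $\lceil\eta n\rceil$ with the highest by a path of length less than $2/\beta$ in $H^*$. So all but at most $2\eta n$ vertices have values in an interval of length $2/\beta$. For independent uniformly random vertices $u,v$, this gives
\[ \mathbb P\big(|\phi(u)-\phi(v)|>2/\beta\big)\le4\eta. \]
On the other hand, each $A_i$ contains exactly one of $u,v$ with probability at least $19\eta$. So with probability at least $18\eta$, the number $N$ of such indices is at least $\eta m\ge100/\beta^2$. Fix such a pair and choose the signs at random. A sum of $N$ random signs takes each value with probability at most $N^{-1/2}\le\beta/10$, so $|\phi(u)-\phi(v)|>2/\beta$ with probability at least $1/2$. Thus the displayed probability is at least $9\eta$ for some signs, a contradiction.
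\end{proof}

Whenever we use this lemma, we fix a proper $2$-coloring of the bipartite subgraph. A path or cycle of $H$ is {\sl balanced} if it has an even number of monochromatic edges. A cycle is balanced exactly when its length is even. Whether a path is balanced depends only on its ends and the parity of its length.

\section{Dense subgraphs of small order}

In this section we find the right order of magnitude.

\begin{theorem}\label{small}
There is a constant $C_1$ such that the following holds for all sufficiently small $\eps>0$. Let $G$ be a weighted graph and $k$ an integer with $\ce(G)<k$. Suppose that either
\begin{itemize}
\item[(i)] $\rho(G)\ge\eps^{-C_1}$, or
\item[(ii)] $\rho(G)\ge C_1$ and $G$ has girth at least $C_1\log(1/\eps)$.
\end{itemize}
Then $G$ has a subgraph $H$ with $|H|\le\eps^{-40}k$ and $\rho(H)\ge(1-2\eps)\rho(G)$.
\end{theorem}

Fix such a graph $G$. Let $D=400\lceil\eps^{-3}\rceil$ in case (i) and $D=600$ in case (ii). In case (ii), the Moore bound shows that subgraphs of average degree at least $6$ have order at least $\eps^{-C_1/4}$. So in both cases Lemma \ref{flex} gives $k\ge\eps^{-C_1/5}$, and also the following.
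\begin{itemize}
\item[$(*)$] Every subgraph of $G$ of average degree at least $D$ contains a $1$-flexible graph of order at least $\eps^{-3}$.
\end{itemize}

\subsection{Expansion}

Put $\alpha=10^{-5}$.

\begin{lemma}\label{expander}
Let $q\ge1$ and $\mu(x)=\min\{1,(q/x)^\alpha\}$. Every weighted graph $G'$ of positive density has a subgraph $H$ with $\rho(H)\ge(1-\eps)\rho(G')$ such that, if $n=|H|\ge2^{1/\alpha}q$, then
\begin{itemize}
\item[(a)] $|\partial X|\ge\eps^2\mu(|X|)|X|$ in $H$ whenever $0<|X|\le2n/3$;
\item[(b)] every subgraph of $H$ of order at most $q$ has density at most $(1-\eps/2)\rho(H)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi=1-\eps\mu$, and choose $H$ to maximize $\rho(H)/\psi(|H|)$. The density bound is immediate, and (b) follows from $\mu(n)\le1/2$. For (a), put $x=|X|$ and $s=|\partial X|$. We may assume $s\le x/4$. Every edge lies in $H[X\cup\partial X]$ or in $H-X$, so
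\[ n\psi(n)\le(x+s)\psi(x+s)+(n-x)\psi(n-x). \]
As $\psi$ is nondecreasing and at most one, $s\ge\eps x(\mu(5x/4)-\mu(n))$. Since $\max\{x,q\}\le2n/3$, the last bracket is at least $((4/5)^\alpha-(2/3)^\alpha)\mu(x)\ge\eps\mu(x)$.
\end{proof}

Apply Lemma \ref{expander} to $G$ with $q=k^4$, and then to the resulting graph with $q=k$. Theorem \ref{small} follows unless one of the two applications yields a graph $H$ of order $n$ in one of these situations:
\begin{itemize}
\item[(I)] $q=k^4$ and $n>k^{60}$, in which case we put $t=k$;
\item[(II)] $q=k$ and $\eps^{-40}k<n\le k^{60}$, in which case we put $t=\lfloor k^{1/60}\rfloor$.
\end{itemize}
For the rest of the section we fix such an $H$ and seek a contradiction. It satisfies (a) and (b), and $\rho(H)\ge\rho(G)/2$. Define
\[ \gamma=\eps^2(q/n)^\alpha,\qquad\beta=\gamma^4,\qquad\ell=\lceil\beta^{-2}\log n\rceil,\qquad u=t^3. \]
Since $k\ge\eps^{-C_1/5}$ and $n\ge\eps^{-40}q$, for large $C_1$ we have
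\begin{equation}\label{params}
\ell\le n^{1/10000},\quad t\ge\eps^{-3},\quad u\le\min\{n^{1/20},\eps^2q\},\quad \max\{k,n^{0.96}\}\le\beta^4n/100.
\end{equation}
By (a), $|\partial X|\ge\gamma|X|$ whenever $|X|\le2n/3$. Hence $H$ is $(1/200,\gamma/400,0)$-robust. By Lemma \ref{bip}, it has a spanning bipartite subgraph $H'$ which is $(1/10,\beta,0)$-robust.

\begin{lemma}\label{link}
Let $A,B\subseteq V(H)$ be disjoint sets of size at least $a$, where $a\le q$, and let $m\le\eps^2a/4$ be an integer. Then $H$ has $m$ disjoint $AB$-paths with at most $m\ell$ vertices in total.
\end{lemma}

\begin{proof}
Use the usual network for Menger's theorem. Each vertex $v$ becomes an arc $v^-v^+$ of capacity one. There are arcs of infinite capacity from $v^+$ to $w^-$ for adjacent $v,w$, from the source to $A^-$, and from $B^+$ to the sink. Given fewer than $m$ disjoint $AB$-paths, it suffices to find an augmenting path with at most $\ell$ arcs.

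Let $X_i$ be the set of $v$ such that $v^-$ can be reached from the source in at most $2i+1$ steps of the residual network. Then $A\subseteq X_i$. Form $Y_i$ from $X_i$ by discarding the first vertices of the given paths and replacing every other vertex on those paths by its predecessor. Then $|X_i|-m\le|Y_i|\le|X_i|$. Also $v^+$ can be reached in at most $2i+2$ steps for each $v\in Y_i$, and $X_{i+1}\supseteq Y_i\cup\partial Y_i$.

If $|X_i|\le2n/3$, then $|Y_i|\ge|X_i|/2\ge a/2$, and (a) gives $|\partial Y_i|\ge\max\{2m,\gamma|X_i|/2\}$. Hence $|X_{i+1}|\ge(1+\gamma/4)|X_i|$. So within $O(\gamma^{-1}\log n)$ steps the source reaches more than $2n/3$ nodes $v^-$ and more than $n/3$ nodes $v^+$. By symmetry, more than $2n/3$ nodes $v^+$ reach the sink within as many steps. This gives the augmenting path.
\end{proof}

\subsection{A ring of flexible graphs}

\begin{lemma}\label{ring}
$H$ has a $t$-flexible subgraph $F$ of order at most $\max\{4k,n^{0.96}\}$.
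\end{lemma}

\begin{proof}
Assume there is none of order at most $4k$. We first show that $d(H-U)\ge10^4D$ whenever $|U|<u$. In case (ii), $H$ has no $4$-cycle, so at most $n+u^2\le2n$ edges meet $U$, and the claim follows. If it fails in case (i), the edges meeting $U$ have weight at least $(1-\eps^2)\rho(H)n$. Extend $U$ at random to a set of $q$ vertices. Each of these edges lies inside the set with probability at least $(1-\eps^2)q/n$. The expected density of the set is then at least $(1-\eps^2)^2\rho(H)$, contrary to (b).

As $H$ has no $k$-flexible subgraph, Lemma \ref{flex} gives a subgraph of $H-U$ of order at most $4k$ and average degree at least $100D$. A second application gives one of order at most $4t$ and average degree at least $D$. Using $(*)$, we can therefore greedily choose disjoint $1$-flexible graphs $F_1,\dots,F_p$ with $\eps^{-3}\le|F_i|\le4t$, whose vertices form a set $U$ with $u\le|U|\le2u$. Put
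\[ m=\lfloor\eps^2u/4\rfloor,\qquad M=m(2m\ell+1). \]
Then $p\le m/2$ and $Mu\le n^{1/5}$.

Alon, Seymour and Thomas~\cite{AST} proved that a graph of order at most $n$ with no $K_h$-minor can be split into two mutually nonadjacent parts of order at most $2n/3$ by deleting at most $h^{3/2}n^{1/2}$ vertices. By robustness, $H'-U$ thus has a $K_h$-minor with $h=\lceil n^{1/4}\rceil$. Merge its $Mu$ smallest branch sets in groups of $u$. This gives disjoint sets $B_1,\dots,B_M$, connected and pairwise adjacent in $H'$, each of size at least $u$, and of total size at most $n^{0.95}$.

Next we link $U$ to many different sets $B_i$. For each $i$, Lemma \ref{link} gives a family $\mathcal L_i$ of $m$ disjoint $UB_i$-paths with at most $m\ell$ vertices. Join distinct indices $i,j$ if $\mathcal L_i$ meets $B_j$ or $\mathcal L_j$ meets $B_i$. This graph has average degree at most $2m\ell$, so it has an independent set of size $m$, say $\{1,\dots,m\}$. In the union of $\mathcal L_1,\dots,\mathcal L_m$, identify each $B_i$ with $i\le m$ to a vertex $b_i$. Any set of fewer than $m$ vertices misses some $b_i$, and then misses some path of $\mathcal L_i$. By Menger's theorem, $H$ has $m$ disjoint paths from $U$ to $B_1\cup\dots\cup B_m$, internally avoiding both sets, which end in different $B_i$. Call these paths {\sl legs}. They have at most $m^2\ell$ vertices in total.

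At least $(m-p)/(4t)\ge4t+4$ of the $F_i$ have two or more legs. Keep two legs for each. As $F_i$ is bipartite, the paths consisting of these two legs and a path in $F_i$ are all balanced or all unbalanced. Choose $2t+2$ graphs $F_i$ of the same kind and arrange them cyclically. Join the second leg of each to the first leg of the next by a path of $H'$ inside the two sets $B_j$ where these legs end.

The resulting ring $F$ is $2$-connected and has order at most $n^{0.96}$. Each of its cycles either lies in one $F_i$, or goes round the ring and is balanced. So $F$ is bipartite. Any two vertices $x,y$ are joined by a path which crosses, from leg to leg, at least $t$ of the $F_i$ containing neither vertex. Indeed, one of the two directions round the ring will do; if $x,y$ lie in the same $F_i$, first join them to its legs by two disjoint paths in $F_i$. Each crossing can be given either of two lengths differing by two. So $F$ is $t$-flexible.
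\end{proof}

\subsection{Proof of Theorem \ref{small}}

In situation (I), Lemma \ref{ring} contradicts $\ce(G)<k$. So assume (II), and fix $F$ as in that lemma. We need a second subgraph, in which lengths vary coarsely but over a long range.

\begin{lemma}\label{fan}
$H'-V(F)$ has a connected subgraph $Z$ of order at least $k$ in which any two distinct vertices are joined by paths of some lengths $a_1<\dots<a_j$, with $a_j-a_1\ge2k$ and $a_{i+1}-a_i=O(\ell)$.
\end{lemma}

\begin{proof}
In $H'$, take a largest set $X_0$ with $|X_0|\le2n/3$ and $|\partial X_0|\le\beta|X_0|$. Robustness gives $|X_0|<n/10$. By maximality, in $J=H'-X_0$ we have $|\partial Y|\ge\beta|Y|$ whenever $|Y|\le n/2$. This has two consequences.
\begin{itemize}
\item[(A)] Any two nonempty sets in $J-W$ of size at least $2|W|/\beta$ are joined in $J-W$ by a path of length at most $\ell$.
\item[(B)] If $|W|\le\beta n/8$, then $J-W$ contains trees of diameter at most $\ell$ of every order up to $n/4$.
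\end{itemize}
For (A), the balls around the two sets grow by a factor $1+\beta/2$ per step until they have more than $n/2$ vertices. For (B), delete from $J-W$ a largest set $X_1$ of size at most $n/2$ with $|\partial X_1|\le\beta|X_1|/2$ in $J-W$. Then $|X_1|\le2|W|/\beta\le n/4$. In what remains, the ball around any vertex grows by a factor $1+\beta/2$ per step until it has more than $n/4$ vertices.

Choose a tree $T_0$ in $J-V(F)$ of order $\lceil10\beta^3n\rceil$ and diameter at most $\ell$. In $J$ we maintain a path $P$, a tree $T\supseteq T_0$, and a tree $X$ of order $\lceil100\beta^2n\rceil$ and diameter at most $\ell$. The graphs $F,P,T,X$ are disjoint, except that the last vertex of $P$ lies in $X$. Initially $T=T_0$ and $P$ is a single vertex. The set $V(F\cup P\cup T)\setminus V(T_0)$ will always have size at most $\beta^4n$, which justifies the uses of (A) and (B) below.

In an ordinary round, use (B) to find a new tree $X'$ with the same parameters as $X$, disjoint from all the current graphs. Use (A) to join $X$ to $X'$ by a path which otherwise avoids them all. Extend $P$ through $X$ and along this path, which adds between $1$ and $2\ell$ edges. Then replace $X$ by $X'$.

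In a marking round, first use (A) to find a path $Q$ from $X$ to $T_0$ which otherwise avoids the current graphs. Then perform an ordinary round, counting $Q$ among the current graphs. The union of $Q$ and the old tree $X$ contains a path of length at most $2\ell$ from $P$ to $T_0$, meeting $P$ only in its first vertex. Mark that vertex and add the rest of the path to $T$. Call its first edge a {\sl spoke}.

We use a marking round at the start, and whenever $P$ extends at least $2\ell$ beyond its last mark. Consecutive marks are then between $2\ell$ and $6\ell$ apart. Stop once the first and last marks are at least $9k$ apart. Up to this point $|P|\le10k$ and $|T|-|T_0|\le|P|+2\ell$, so \eqref{params} gives the promised size bound. Trim $P$ so that its ends are marked, and trim $T$ to the minimal subtree meeting all the spokes. Then $T$ has diameter at most $5\ell$. Let $Z$ consist of $P$, $T$ and the spokes.

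Let $x,y\in V(Z)$ be distinct. Suppose first that at least one of them is on $P$. They cut $P$ into at most three segments. After possibly swapping their names, there is a subpath $P'$ of length at least $3k-1$ starting at $x$, and a path of length $O(\ell)$ from $y$ to $T$ avoiding $P'$. (If $y$ is on $P$, move away from $P'$ to the nearest mark.) For each mark $v$ on $P'$, following $P'$ to $v$ and returning through $T$ gives an $xy$-path of length $\operatorname{dist}_P(x,v)+O(\ell)$.

Now suppose that $x,y\in V(T)$. Delete an edge of $T$ to separate them. Both resulting subtrees meet spokes, so some consecutive marks $v',v''$ have spokes to different subtrees. Any other mark $v$ has its spoke to a different subtree from one of $v',v''$. Joining these two marks along $P$ gives an $xy$-path of length $\operatorname{dist}_P(v',v)+O(\ell)$. In both cases the lengths are as required.
\end{proof}

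By Lemma \ref{link} with $a=t$, there are three disjoint paths from $F$ to $Z$, internally avoiding both. Each is compatible with exactly one of the two ways of aligning the bipartitions of $F$ and $Z$. So two of the paths form a bipartite graph together with $F\cup Z$. For some fixed $b$, this graph has cycles of all the even lengths $b+a_i+2s$ with $1\le i\le j$ and $0\le s\le t$. Since $\ell\le k^{0.006}$ and $t=\lfloor k^{1/60}\rfloor$, the gaps $a_{i+1}-a_i$ are at most $2t$. Thus $\ce(G)\ge k$, and this contradiction proves Theorem \ref{small}.\qed

\section{Cycles in robust graphs}

The sharp constant comes from the following result.

\begin{theorem}\label{robust}
There is a constant $C_2$ such that the following holds for all sufficiently small $\eta>0$, with $D=\eta^{-C_2}$. From every $(\eta,\eta^3,D)$-robust graph $H$ of order $n$, one can delete at most $Dn$ edges to obtain a graph $H_0$ with
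\[ \tau^*(H_0)\le\ce(H)+O(\sqrt\eta\,n). \]
\end{theorem}

We first find disjoint paths of the right total length, and then a small set through which to join them.

\begin{lemma}\label{paths}
Let $\ell\ge2$ be an integer and let $H$ have order $n$. There is a graph $H_0$, obtained from $H$ by deleting at most $\ell^8n$ edges, such that $H$ has disjoint $\ell$-vertex paths covering at least $2\tau^*(H_0)-5n/\ell$ vertices.
\end{lemma}

\begin{proof}
Maximize $\nu=\sum_ex_e$ subject to $0\le x_e\le\ell^{-7}$ and $p_v:=\sum_{e\ni v}x_e\le1$. By duality, there are $y_v,z_e\ge0$ with $y_u+y_v+z_{uv}\ge1$ on all edges and $\sum y_v+\ell^{-7}\sum z_e=\nu$. Form $H_0$ by deleting the edges with $z_e\ge1/\ell$, of which there are at most $\ell^8n$. Then $y+1/(2\ell)$ is a fractional cover of $H_0$, so $2\tau^*(H_0)\le2\nu+n/\ell$.

Repeatedly discard any vertex with $p_v<1/\ell$, updating the other values $p_u$. At the end $\sum p_v\ge2\nu-2n/\ell$. Independently place each remaining vertex $v$ in at most one of the sets $V_1,\dots,V_\ell$, choosing each with probability $p_v/\ell$. Each set has expected size $s=\sum p_v/\ell$.

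Give the edge $uv$ the new weight $\ell x_{uv}/(p_up_v)\le\ell^{-4}$. Conditional on $u\in V_i$, the weight from $u$ to any given $V_j$ has mean $1$ and variance at most $\ell^{-4}$. Its expected excess over $1$ is thus at most $\ell^{-2}$. Removing the excess at each vertex leaves a fractional matching between $V_i$ and $V_{i+1}$ of expected weight at least $s(1-2\ell^{-2})$. This graph is bipartite, so it has a matching $M_i$ at least as large as the fractional matching.

The union of the $M_i$ contains at least $|V_1|-\sum_{i<\ell}(|V_i|-|M_i|)$ disjoint paths through all $\ell$ sets. This number has expectation at least $s(1-2/\ell)$. So for some outcome the paths cover at least $2\nu-4n/\ell$ vertices.
\end{proof}

\begin{lemma}\label{reservoir}
Let $0<\beta\le\theta$ be sufficiently small and $s=\lceil\beta^{-4}\rceil$. Let $H$ be $(\theta,\beta,s)$-robust of order $n\ge s^3$. There are disjoint sets $R,V'$ of non-isolated vertices, with $|R|\le\beta n/10$ and $|V'|\ge(1-2\theta)n$, and a map $\pi:V'\to R$ sending each vertex to a neighbor, with the following property. If $A,B\subseteq V'$ have size at least $\theta n$ and $|W|\le n/(2s^2)$, then $H[R]-W$ has a path from $\pi(A)$ to $\pi(B)$ with at most $2s^2$ vertices.
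\end{lemma}

\begin{proof}
Start with $Z=\emptyset$. While some $z\notin Z$ has at least $s$ neighbors at which $\pi$ is undefined, put $z$ into $Z$ and map exactly $s$ of those neighbors to $z$. At the end $|Z|\le n/s$. Let $E'$ be the set of edges of $H-Z$ with an end at which $\pi$ is undefined, so $|E'|\le sn$. Restrict $\pi$ to the set $V_1$ of vertices outside $Z$ at which it is defined. All edges of $H-Z-E'$ lie within $V_1$, so robustness gives $|V_1|\ge(1-\theta)n$.

Call a partition $Z=Z_0\cup Z_1\cup Z_2$ {\sl relevant} if $|Z_0|\le n/s^2$ and $|\pi^{-1}(Z_0\cup Z_i)|\ge\theta n$ for $i=1,2$. For each relevant partition, fix a maximal matching between $\pi^{-1}(Z_1)$ and $\pi^{-1}(Z_2)$. It has at least $\beta n/4$ edges. Otherwise, deleting its vertices together with $Z$, $\pi^{-1}(Z_0)$ and $E'$ would contradict robustness.

Choose $R_0\subseteq V_1$ by taking each vertex independently with probability $\beta/40$. By Chernoff's inequality, a given one of our matchings has at most $n/s^2$ edges inside $R_0$ with probability $\exp(-\Omega(\beta^3n))$. There are at most $3^{n/s}$ partitions. So we can fix $R_0$ of size at most $\beta n/20$ containing more than $n/s^2$ edges of each matching. Put $R=Z\cup R_0$ and $V'=V_1\setminus R_0$.

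Suppose that a set $S$ of size at most $n/s^2$ separates $\pi(A)$ from $\pi(B)$ in $H[R]$. Let $Z_0=Z\cap S$, let $Z_1$ be the part of $Z$ reachable from $\pi(A)$ in $H[R]-S$, and let $Z_2$ be the rest. This partition is relevant, so some edge $uv$ of its matching lies in $R_0\setminus S$. The path $\pi(u)\,u\,v\,\pi(v)$ then joins $Z_1$ to $Z_2$, a contradiction. By Menger's theorem, $H[R]$ has more than $n/s^2$ disjoint paths from $\pi(A)$ to $\pi(B)$. More than $n/(2s^2)$ of them avoid $W$, and we take the shortest of these.
\end{proof}

\noindent{\bf Proof of Theorem \ref{robust}.}
We may assume $e(H)>Dn$, and so $n>D$. Put
\[ \theta=20\eta,\quad\beta=\eta^{11},\quad s=\lceil\beta^{-4}\rceil,\quad\lambda=2s^2,\quad\ell=\lambda^2, \]
and choose $C_2$ so that $\beta D\ge\ell^8$. By Lemma \ref{bip}, $H$ has a spanning bipartite subgraph $H'$ which is $(\theta,2\beta,\beta D)$-robust. Apply Lemma \ref{reservoir} to $H'$ three times, each time first deleting the edges which meet the earlier sets $R$. We obtain disjoint sets $R_1,R_2,R_3$ and maps $\pi_1,\pi_2,\pi_3$. Call a vertex {\sl good} if all three maps are defined at it. We will withdraw this status from some vertices, but all except $O(\theta n)$ vertices will remain good.

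\medskip
{\sl A flexible subgraph.}
For $i=1,2$, one component $K_i$ of $H'[R_i]$ contains $\pi_i(v)$ for all but at most $\theta n$ good vertices $v$. Otherwise we could divide the components into two classes, each receiving at least $\theta n$ good vertices, contrary to Lemma \ref{reservoir}. Withdraw the exceptional vertices.

Take a set $A$ of $\lceil\theta n\rceil$ good vertices. By robustness, more than $\beta Dn$ edges of $H'$ go from $A$ to vertices outside $A\cup R_1\cup R_2\cup R_3$. The $|A|$ such vertices with the most neighbors in $A$ form with $A$ a bipartite graph of average degree at least $\beta D$. By Lemma \ref{flex}, this contains a $2\ell$-flexible graph $F$. Fix distinct $x,y\in V(F)\cap A$.

For good $v$, let $h(v)$ be the distance from $\pi_1(y)$ to $\pi_1(v)$ in $K_1$. Withdraw the $\lceil\theta n\rceil$ good vertices with the lowest values of $h$ and the $\lceil\theta n\rceil$ with the highest. Lemma \ref{reservoir}, applied to these two sets, shows that the remaining values differ by at most $\lambda$. Finally, withdraw the vertices of $F$.

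\medskip
{\sl A long path.}
Apply Lemma \ref{paths} to the subgraph of $H$ induced by the good vertices, and let $H_0$ be $H$ without the edges deleted there. Giving weight one to all other vertices extends a fractional cover to $H_0$. So we obtain disjoint $\ell$-vertex paths of good vertices, called {\sl pieces}, which cover at least $2\tau^*(H_0)-O(\theta n)$ vertices.

Let $b=\lceil\sqrt\theta\,\ell\rceil$ and $p=\lceil\theta n/b\rceil$. Among the first $2b$ vertices of each piece, choose a {\sl head} of $b$ vertices, any two of which bound a balanced subpath. Choose a {\sl tail} among the last $2b$ vertices in the same way. The subpaths from head to tail are all balanced or all unbalanced, and we name the piece accordingly.

A {\sl link} is a path of $H'$ from the tail of one piece to the head of another, with at most $\lambda$ internal vertices, all in $R_3$ and none on a previously chosen link. We will choose at most $n/\ell$ links, so they use at most $n/\lambda$ vertices of $R_3$. Hence, by Lemma \ref{reservoir}, a link is always available from any family of $p$ pieces to any disjoint family of $p$ pieces.

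Link unbalanced pieces in pairs until fewer than $2p$ are unpaired, and discard those. A {\sl unit} is a balanced piece or a linked pair. A pair has the head of its first piece and the tail of its second. The path through a unit from any head vertex to any tail vertex is balanced.

Now run depth-first search on the units, as in \cite{BKS}. If a link is available from the unit on top of the stack to an unvisited unit, choose it and push that unit. Otherwise pop the top unit and declare it finished. When the stack is empty, push any unvisited unit. No link is ever available from a finished unit to an unvisited one. So at the moment when these two families have equal size, both have fewer than $p$ members. The stack then includes all but at most $6p$ pieces. If it is empty, then $\tau^*(H_0)=O(\sqrt\eta\,n)$ and we are done. Otherwise it gives a path $P$, from the head of its first unit to the tail of its last, which uses all but at most $4b$ vertices of each of its pieces. Thus
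\[ e(P)\ge2\tau^*(H_0)-O(\sqrt\eta\,n). \]

\medskip
{\sl The cycles.}
Let $v_0$ be the first vertex of $P$, and let $v_j$ be the last vertex of $P$ in the $j$th unit. The subpath from $v_0$ to $v_j$ is balanced. Its length $a_j$ satisfies $0<a_j-a_{j-1}\le3\ell$, where $a_0=0$. Close this subpath by going from $v_j$ to $y$ along a shortest path in $K_1$ from $\pi_1(v_j)$ to $\pi_1(y)$, then to $x$ in $F$, and then to $v_0$ along a fixed path through $K_2$. All the added edges are in $H'$, so the cycle is even.

Varying the path in $F$ gives, for some fixed $a$ and every $j\ge1$, the even cycle lengths
\[ a+a_j+h(v_j)+2i,\qquad 0\le i\le2\ell. \]
Consecutive values of $a_j+h(v_j)$ differ by at most $3\ell+\lambda\le4\ell$. So these lengths form an interval of even integers, whose ends differ by at least $e(P)-a_1-\lambda+4\ell\ge e(P)$. Hence $\ce(H)\ge e(P)/2$.\qed

\section{Proofs of the main results}

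Theorems \ref{main} and \ref{mindeg} both follow from a weighted statement.

\begin{theorem}\label{weighted}
There is a constant $C_3$ such that, for all sufficiently small $\eps>0$, every weighted graph $G$ with $\rho(G)\ge\eps^{-C_3}$ has a subgraph $H$ with $\tau^*(H)\le\ce(G)$ and $\rho(H)\ge(1-O(\eps))\rho(G)$.
\end{theorem}

\begin{proof}
Let $k=\ce(G)+1$, so that $k\ge\rho(G)/200$ by Lemma \ref{flex}. Put $\eta=\eps^{100}$ and $D=\eta^{-C_2}$. Begin with the subgraph of order at most $\eps^{-40}k$ given by Theorem \ref{small}.

Suppose the current graph has density $\rho$ and order $n>k$, and is not $(\eta,\eta^3,D)$-robust. Then its vertices can be partitioned as $V_1\cup S\cup V_2$, with $|S|\le\eta^3n$, with $|V_1|,|V_2|\ge\eta n/2$, and with at most $Dn$ edges between $V_1$ and $V_2$. One of the sets $V_i\cup S$ induces density at least $(\rho-D)/(1+\eta^3)$, and we pass to it. The order is multiplied by at most $1-\eta/2$, so this happens at most $\eta^{-2}$ times.

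The final graph is robust or has order at most $k$. If $C_3$ is large, Theorem \ref{robust} or \eqref{trivial} now gives a subgraph $H_0$ with
\[ \rho(H_0)\ge(1-O(\eps))\rho(G),\qquad\tau^*(H_0)\le k-1+\eps k. \]
If $\tau^*(H_0)>k-1$, an optimal half-integral cover is positive on at least $k$ vertices. Delete the edges at the $\lceil2\eps k\rceil$ of these vertices with the least weighted degree. This removes an $O(\eps)$ fraction of the weight and lowers $\tau^*$ by at least $\eps k$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Give every edge weight one, and take $\eps=(d/2)^{-1/C_3}$ and $c=1/(2C_3)$.\qed

\bigskip
\noindent{\bf Proof of Theorem \ref{mindeg}.}
Give $uv$ the weight $\frac d2(1/d_G(u)+1/d_G(v))\le1$, so that $\rho(G)=d/2$. Apply Theorem \ref{weighted} with the same $\eps$, and for $v\in V(H)$ put $\delta_v=1-d_H(v)/d_G(v)\ge0$. The density bound says that $\sum\delta_v=O(\eps|H|)$. Also $d_H(v)\ge(1-\delta_v)d$.

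Let $A,B,I$ be the sets on which an optimal half-integral cover of $H$ equals $1,\frac12,0$. All neighbors of $I$ lie in $A$, and $|A|\le|I|$ by \eqref{trivial}. Let $I'$ consist of the $|A|$ vertices of $I$ with the least $\delta_v$. If $|I|\ge|H|/2$, then $A\ne\emptyset$ and $\delta_v$ has average $O(\eps)$ on $I'$. So $H[A\cup I']$ has average degree at least $(1-O(\eps))d$. Otherwise $H[A\cup B\cup I']$ has at least $|H|/2$ vertices, and its degree sum is at least
\[ \sum_{v\in B}d_H(v)+2\sum_{v\in I'}d_H(v)\ge d\big(2|A|+|B|-O(\eps|H|)\big). \]
So it too has average degree at least $(1-O(\eps))d$. In both cases the subgraph has order at most $2|A|+|B|=2\tau^*(H)\le2\ce(G)$.\qed

\bigskip
\noindent{\bf Proof of Theorem \ref{largegirth}.}
Apply Theorem \ref{small} with unit weights, $k=\ce(G)+1$ and $\eps=\eps_0/g$, where $\eps_0$ is a small constant. Hypothesis (ii) holds for all large $g$, and (i) holds for the remaining $g$, if $d_0$ is large. Hence $n(d-d/g,g)\le g^{O(1)}\ce(G)$. The second inequality follows from the bound $n(d,g)\ge(d-1)^r$ of Alon, Hoory and Linial~\cite{AHL}.\qed

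\subsection{Explicit bounds}

\noindent{\bf Proof of Corollary \ref{k2t}.}
Let $H$ be $K_{2,t}$-free, with order $n$, average degree at least $d\ge2$ and $\tau^*(H)=\tau$. For $S\subseteq V(H)$, counting paths of length two with both ends in $S$ gives $\sum_{v\in S}d(v)\le n+|S|\sqrt{(t-1)n}$. Let $y$ be an optimal half-integral cover, and average this inequality over the sets $\{y=1\}$ and $\{y>0\}$. We get
\begin{equation}\label{kst}
dn/2\le e(H)\le\sum_vy_vd(v)\le n+\tau\sqrt{(t-1)n}.
\end{equation}
Since $n\ge2\tau$, this gives $\tau\ge(d-2)^2/(2t-2)$, and Theorem \ref{main} yields the lower bound. For the upper bound, apply \eqref{trivial} to F\"uredi's $K_{2,t}$-free graphs~\cite{Fu}, which have average degree at least $d$ and order $(1+o(1))d^2/(t-1)$.\qed

\bigskip
\noindent{\bf Proof of Corollary \ref{girth}.}
Part (i) was noted in the introduction.

\medskip
(ii) The function $\tau(d,g)$ is nondecreasing in $d$, and is at most $d^{O(g)}$ by \cite{ES}. With $h=\lceil(2N)^{1-c}\rceil$, telescoping gives
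\[ \sum_{N<d\le2N}\log\frac{\tau(d,g)}{\tau(d-h,g)}\le h\log\tau(2N,g)=O(gN^{1-c}\log N). \]
So all but $o(N)$ of the terms are at most $N^{-c/2}$. Now use (i).

\medskip
(iii) It suffices to prove $\tau(d,g)\ge\kappa(1-1/r)(d-2)^r$ for $d\ge4$. Passing to a subgraph, we may consider a graph $H$ of order $n$, girth at least $g$, average degree at least $d$ and minimum degree at least $d/2$. Put $p_v=d(v)/(2e(H))$ and $\Lambda=\prod_v(d(v)-1)^{p_v}$.

We recall the argument of \cite{AHL}. A non-backtracking random walk preserves the uniform distribution on directed edges. By the inequality of arithmetic and geometric means, a directed edge therefore has on average at least $\Lambda^r$ non-backtracking extensions by $r$ steps. These end at distinct vertices. For even $g$ this remains true when both directions of the edge are taken together. So $n\ge2\kappa\Lambda^r$.

Let $y$ be an optimal cover, and write $\sum y_v=(1-x)n/2$ with $0\le x<1$. The numbers $a_v=y_v/(1-x)+(1-y_v)/(1+x)$ sum to $n$, and $\sum p_vy_v\ge1/2$. Using concavity of the logarithm twice,
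\[ \sum_vp_v\log(np_v)\ge\sum_vp_v\log a_v\ge-\tfrac12\log(1-x^2). \]
As $d(v)-1\ge(d-2)np_v$, we obtain $\Lambda\ge(d-2)(1-x^2)^{-1/2}$. Therefore
\[ \tau^*(H)\ge\kappa(d-2)^r\cdot(1-x)(1-x^2)^{-r/2}. \]
For $r=2$, the function of $x$ here is $1/(1+x)\ge1/2$. For $r\ge3$ it is least at $x=1/(r-1)$, where it is at least $1/(1+x)=1-1/r$.

\medskip
(iv) Incidence graphs of projective planes of prime order give the upper bound. For the lower bound, let $H$ have girth at least six, average degree at least $d$ and $\tau^*(H)\le d^2$. By \eqref{kst}, it has $\Theta(d^2)$ vertices and $O(d^3)$ edges. Split vertices so that all degrees are at most $\Delta=\lceil d^{3/2}\rceil$. This creates $O(d^{3/2})$ new vertices, raises $\tau^*$ by at most that amount, and does not lower the girth. Write $\tau$ for the new value of $\tau^*$, so $\tau=\Omega(d^2)$. It suffices to show that $\sqrt\tau\ge(1-o(1))d$.

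The adjacency matrix $M$ of the new graph has a nonnegative eigenvector $x$ with eigenvalue $\lambda\ge(1-o(1))d$. Let $y$ be an optimal cover with values $1,\frac12,0$ on $A,B,I$, and put $S=A\cup B$. Let $\tau z_v$ be the total $y$-weight at distance exactly two from $v$. There are no cycles of length three or five, so $z_u+z_v\le1$ on every edge $uv$.

Let $x'$ agree with $x$ on $S$ and vanish elsewhere. Off the diagonal, $M^2$ is the indicator matrix of distance two. Using $2x_ux_v\le x_u^2y_v/y_u+x_v^2y_u/y_v$ for $u,v\in S$, we get
\[ \|Mx'\|^2\le\tau\sum_{v\in S}x_v^2z_v/y_v+\Delta\|x\|^2. \]
Put $h_v=\sqrt{1-z_v}$ on $A$ and $h_v=1$ elsewhere. Put $b_v=1+2z_v$ on $B$ and $b_v=1$ elsewhere, so that $b_v=h_v^2+z_v/y_v$ on $S$. Every edge $uv$ satisfies
\[ b_u+b_v\le2h_u1_S(v)+2h_v1_S(u). \]
This is an equality for edges between $A$ and $I$. For edges within $S$ it follows from $z_u+z_v\le1$ and $\sqrt{1-z}\ge1-z$. Multiply by $x_ux_v$ and sum over the edges. Writing $hx$ for the vector $(h_vx_v)$, we find
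\[ \lambda\sum_vb_vx_v^2\le2\langle hx,Mx'\rangle\le\sqrt\tau\,\|hx\|^2+\frac{\|Mx'\|^2}{\sqrt\tau}\le\Big(\sqrt\tau+\frac\Delta{\sqrt\tau}\Big)\sum_vb_vx_v^2. \]
Thus $\lambda\le\sqrt\tau+O(\sqrt d)$, as required.\qed

\bigskip
Finally, we show that the error term in Theorem \ref{main} must be a power of $d$.

\bigskip
\noindent{\bf Construction.}
Let $s=m^2$, and form $G$ by joining $K_s$ completely to many disjoint copies of $K_m$. With enough copies, $2s+m-2\le d(G)\le2s+m$. No cycle has more than $s(m+1)$ vertices. Let $H\subseteq G$ satisfy $\tau^*(H)\le\ce(G)\le s(m+1)/2$.

The copies of $K_m$ contain at most $(m-1)\tau^*(H)\le sm^2/2$ edges of $H$. So if $|H|\ge2sm$, then $d(H)\le2s+m/2$. If $|H|<2sm$ and $H$ has $s'$ vertices in $K_s$, then
\[ d(H)\le2s'-\frac{(s')^2}{2sm}+m\le2s+m/2. \]
In both cases $d(H)\le d(G)-\Omega(\sqrt{d(G)})$.

\section{Concluding Remarks}

\noindent$\bullet$ {\bf The error term.} The constant $c$ given by our proof is very small. We do not know whether Theorem \ref{main} holds with average degree $d-O(\sqrt d)$, which would match the construction.

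\bigskip
\noindent$\bullet$ {\bf The value of $\tau(d,g)$.} We have not evaluated this function in general. Even its order of magnitude is tied to the open problem of constructing small graphs of large girth. Generalized polygons and Corollary \ref{girth}(iii) place $f(d,8)/d^3$ asymptotically between $2/3$ and $1$, and $f(d,12)/d^5$ between $4/5$ and $1$. It would be interesting to close these gaps.

\bigskip
\noindent$\bullet$ {\bf Small degree.} All our results require $d$ to exceed an absolute constant. Some such condition is needed. Subdividing every edge of a bipartite graph of large degree and girth gives average degree close to four, with all cycle lengths divisible by four. We leave open whether Theorem \ref{largegirth} holds with $d_0=4$.

\end{document}
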